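\documentclass[11pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\DeclareMathOperator{\Spec}{Spec}

\title[Torus localization by a blow-up]{Torus localization of cosection localized virtual cycles by a blow-up}
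\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Many invariants of enumerative geometry are integrals over the virtual fundamental classes of Li--Tian \cite{LT} and Behrend--Fantechi \cite{BF}. Two of the main tools for computing them are localization to the fixed locus of a torus \cite{GP} and localization to the zero locus of a cosection \cite{KL}. Chang, Kiem and Li \cite{CKL} showed that the two can be combined. We give a shorter proof of their torus localization formula, under the same hypotheses. It does not use
\begin{enumerate}
\item virtual pullbacks or their functoriality,
\item a double deformation space or a cone reduction over it, or
\item the concentration theorem.
\end{enumerate}

\medskip
Let $X$ be a Deligne--Mumford stack. A perfect obstruction theory places the intrinsic normal cone $\fC_X$ inside a vector bundle stack $\fE$. A cosection $\sigma$ of the obstruction sheaf is a fiberwise linear function on $\fE$. Let $\fE(\sigma)$ be its zero locus, and let $X(\sigma)\subset X$ be the locus over which it vanishes identically. Kiem and Li \cite{KL} proved that
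\begin{itemize}
\item $\fC_X$ is supported in $\fE(\sigma)$, and
\item the Gysin map of $\fE$ refines to $0^!_{\fE,\loc}:A_*(\fE(\sigma))\to A_*(X(\sigma))$,
\end{itemize}
and they defined $[X]^\vir_\loc=0^!_{\fE,\loc}[\fC_X]$. Suppose that $T=\CC^*$ acts on all these data, with fixed locus $\imath:F\to X$, and that the virtual normal bundle $N^\vir$ of $F$ has a global resolution. The formula of \cite{CKL} is
\begin{equation}\label{eq:intro}
[X]^\vir_\loc=\imath_*\frac{[F]^\vir_\loc}{e(N^\vir)}.
\end{equation}

For $\sigma=0$, Graber and Pandharipande \cite{GP} derived \eqref{eq:intro} from Vistoli's rational equivalence. They assumed an equivariant embedding of $X$ in a smooth stack and a global resolution of the obstruction theory. The proof in \cite{CKL} needs neither assumption. It writes $[X]^\vir_\loc=\imath_*\alpha$ by the concentration theorem \cite{Kr}, and finds $\alpha$ by applying a virtual pullback $\imath^!$. Most of the work is in computing $\imath^![X]^\vir_\loc$. For this, the functoriality argument of \cite{KKP,Man} is redone with a cosection: one constructs a family of bundle stacks from a double deformation space, extends $\sigma$ to it, proves a new cone reduction, and compares $\imath^!$ with the localized Gysin map \cite[\S2]{CKL}.

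The same plan has been carried out for other obstruction theories and homology theories \cite{Ki,KS,Qu}. Aranha, Khan, Latyntsev, Park and Ravi \cite{AKLPR} removed the resolution hypothesis for ordinary virtual classes. They too use concentration and a functorial pullback $\imath^!$. Kiem and Park \cite{KP2} obtain \eqref{eq:intro} from the corresponding formula for virtual Lagrangian cycles when $\sigma$ comes from a shifted closed $1$-form.

\medskip
Our proof compares $\fC_F$ with $\fC_X$ directly. These cones are the special fibers of deformation spaces $M_F$ and $M_X$ whose general fiber is a point. If the birational map $M_F\to M_X$ were proper, it would push $[\fC_F]$ forward to $[\fC_X]$. In general it is not proper, but $M_F$ is the complement of a Cartier divisor $H$ in the blow-up $B$ of $M_X$ along $\fC_X|_F$. The line bundle $\sO(H)|_H$ has nonzero weights over $F$, so its first Chern class becomes invertible after localization. A class on the special fiber $B_0$ is therefore determined by its restriction to $\fC_F$ and its intersection with $H$. For $[B_0]$ the intersection is zero, since $B_0$ is a principal divisor. It remains to write down a second class with the same two properties. The cosection plays no part in this argument.

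Several ingredients are classical. Describing deformation spaces as affine blow-ups is standard (see \cite[Chapter 5]{Fu} and the survey \cite{DMS}). Lemma \ref{lem:inv} uses the stratification argument behind the easy half of concentration \cite{EG,Kr}, and Lemma \ref{lem:pot} is due to \cite{GP,CKL}. The role of Vistoli's equivalence is taken by the basic fact that intersecting with a Cartier divisor respects rational equivalence \cite[\S2.4]{Fu}. What we believe to be new is the use of $B$ through Proposition \ref{prop:key}.

\medskip
In \S\ref{sec:blow} we construct $B$ and characterize $[B_0]$. In \S\ref{sec:loc} we deduce \eqref{eq:intro} (Theorem \ref{thm:main}).

Stacks are of finite type over $\CC$, and Chow groups have rational coefficients.

\section{Blowing up the deformation space}\label{sec:blow}

This section concerns only the normal cones, and involves no obstruction theory. Let $T=\CC^*$ act on a Deligne--Mumford stack $X$. The fixed locus $F$ is the closed substack whose ideal $I$ is generated, in equivariant \'etale charts, by the eigenfunctions of nonzero weight. As usual, $T$ is first replaced by a finite cover if necessary (see \cite[Appendix A]{AKLPR}). Thus $T$ acts trivially on $F$, it acts with finite stabilizers on $X-F$, and
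\begin{equation}\label{eq:weights}
I/I^2=\bigoplus_{w\ne0}I_w\otimes\chi^w .
\end{equation}
Here $\chi$ is the standard character of $T$, and the $I_w$ are coherent sheaves on $F$ with trivial action. We write $Z|_F=Z\times_XF$, and denote every inclusion $Z|_F\to Z$ by $\imath$.

\subsection{Localized Chow groups}
Put $t=c_1(\chi)$. For an Artin stack $Z$ with a $T$-action, let
$$A(Z)=A_*([Z/T])\otimes_{\QQ[t]}\QQ[t,t^{-1}],$$
where $A_*$ is Kresch's Chow group. All morphisms, substacks and bundles below are equivariant. We use flat pullback, projective pushforward, Chern classes, and the following general facts \cite[Theorem 2.1.12 and Corollary 2.5.7]{Kr}.
\begin{enumerate}
\item[(A1)] If $Y\subset Z$ is closed, then $A(Y)\to A(Z)\to A(Z-Y)\to0$ is exact.
\item[(A2)] Pullback along a torsor under a vector bundle is an isomorphism. So is pullback along a vector bundle stack over a Deligne--Mumford stack. For a vector bundle $p:N\to Z$ with zero section $0$, we have $0_*\alpha=p^*(e(N)\cap\alpha)$.
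\item[(A3)] An effective Cartier divisor $H\subset B$ defines a map $\alpha\mapsto H\cdot\alpha$ from $A(Z)$ to $A(Z\times_BH)$ for every $Z\to B$. These maps commute with flat pullback and projective pushforward. If $Z\to B$ factors through $H$, then $H\cdot\alpha=c_1(\sO(H))\cap\alpha$.
\end{enumerate}

\begin{lemm}\label{lem:inv}
Let $Z$ be an Artin stack over $X$.
\begin{enumerate}
\item If $Z$ lies over $F$, and $N$ is a vector bundle on $F$ whose weights are all nonzero, then $e(N)$ is invertible on $A(Z)$.
\item If a line bundle $L$ on $Z$ is a quotient of the pullback of $I$, then $c_1(L)$ is invertible on $A(Z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose $Z$ has a finite stratification, and $c_i$ is a polynomial in Chern classes on $Z$ that kills $A(Z_i)$ for the $i$-th stratum $Z_i$. Then $\prod c_i$ kills $A(Z)$, by (A1). A line bundle on a Deligne--Mumford stack $S$ has a trivial power on each stratum of some finite stratification of $S$. Hence
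\begin{itemize}
\item[$(*)$] its first Chern class is nilpotent on $A(Z)$ whenever $[Z/T]$ maps to $S$.
\end{itemize}

(1) Apply $(*)$ to the flag bundles of the weight summands of $N$. By the splitting principle, over each component of $F$ the operator $e(N)$ is a nonzero multiple of a power of $t$ plus a nilpotent operator.

(2) The stack $[(X-F)/T]$ is Deligne--Mumford. By $(*)$, $t$ is nilpotent on $A(Z-Z|_F)$, so this group is zero. By \eqref{eq:weights}, $Z|_F$ has a finite stratification such that, on each stratum, $L$ is a quotient of the pullback of a single summand $I_w\otimes\chi^w$. There $L\otimes\chi^{-w}$ is pulled back from the Deligne--Mumford stack $\PP(I_w)$, so $c_1(L)-wt$ is nilpotent by $(*)$. It follows that a finite product of operators $c_1(L)-wt$ with $w\neq0$ kills $A(Z)$. This product is a polynomial in $c_1(L)$ whose constant term is a unit of $\QQ[t,t^{-1}]$.
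\end{proof}

\subsection{The blow-up}
The deformation space $M_X$ is an Artin stack with a flat morphism $s:M_X\to\bbA^1$. This morphism is an isomorphism over $\bbA^1-\{0\}$, and its fiber over $0$ is $\fC_X$. We recall the construction from \cite[\S5.1]{Kr} and \cite[\S2]{Man}.

For a closed embedding $\Spec R/J\subset\Spec R$, the classical deformation space is the spectrum of $R[s,J/s]\subset R[s,s^{-1}]$. Choose an atlas $U_0\to X$ and a closed embedding of $U_0$ in a smooth scheme $V_0$. The map from $U_1=U_0\times_XU_0$ to $V_1=V_0\times V_0$ is \'etale locally a closed embedding. Then $M_X$ is the quotient of the smooth groupoid $M_{U_1/V_1}\rightrightarrows M_{U_0/V_0}$ of classical deformation spaces. The same construction for $[X/T]\to BT$, with $V_1=V_0\times_{BT}V_0$, gives $[M_X/T]$. So $T$ acts on $M_X$, and $s$ is invariant.

Replacing each $U_i$ by the preimage of $F$ gives $M_F$, together with a morphism $M_F\to M_X$. Its fiber over $0$ is the natural map $j:\fC_F\to\fC_X$.

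Let $\cJ\subset\sO_{M_X}$ be the ideal of $\fC_X|_F$. It contains $s$. Let
$$\pi:B\longrightarrow M_X$$
be the blow-up of $\cJ$, and let $L=\cJ\sO_B$, an invertible ideal. The stacks $M_X$ and $B$ are integral, and $\pi$ is an isomorphism over $\bbA^1-\{0\}$. As a function on $B$, $s$ cuts out the Cartier divisor $B_0=\pi^{-1}(\fC_X)$. As a section of $L$, it cuts out a Cartier divisor $H$. Thus
$$H\subset B_0\quad\text{and}\quad\sO(H)=L.$$

\begin{lemm}\label{lem:chart}
\begin{enumerate}
\item There is an isomorphism $B-H\cong M_F$ over $M_X$. In particular $B_0-H=\fC_F$, and $\pi$ restricts to $j$ on it.
\item The line bundle $L|_H$ is a quotient of the pullback of $I$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The open substack $B-H$ is the chart of the blow-up on which $s$ generates $L$. Write $U_i\to V_i$ \'etale locally as $\Spec R/J\subset\Spec R$, and let $K\supset J$ be the ideal of the preimage of $F$. In $S=R[s,J/s]$, the ideal $\cJ$ is generated by $s$ and $K$. So the chart is the spectrum of
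$$S[K/s]=R[s,K/s],$$
which is the deformation space of $\Spec R/K\subset\Spec R$. This is an equality of subrings of $R[s,s^{-1}]$, so it is compatible with gluing and with the groupoid structure. Since blowing up commutes with flat base change, the groupoid that presents $M_F$ also presents $B-H$.

(2) On $H$, the surjection $\pi^*\cJ\to L$ kills $s$, so it factors through the pullback of $\cJ/(s)$. The latter is the ideal of $\fC_X|_F$ in $\fC_X$, which is generated by $I$.
\end{proof}

\begin{prop}\label{prop:key}
We have $\pi_*[B_0]=[\fC_X]$ in $A(\fC_X)$. Moreover, $[B_0]$ is the only class $\beta\in A(B_0)$ such that
\begin{equation}\label{eq:two}
\beta|_{\fC_F}=[\fC_F]\quad\text{and}\quad H\cdot\beta=0\ \text{ in }A(H).
\end{equation}
\end{prop}

\begin{proof}
Intersecting $\pi_*[B]=[M_X]$ with the divisor $\fC_X\subset M_X$ gives the first assertion.

The class $[B_0]$ satisfies the first condition by Lemma \ref{lem:chart}(1). Since $H\subset B_0$, the map $H\cdot:A(B_0)\to A(H)$ factors through $A(B)$. There $[B_0]$ vanishes, being the divisor of the invariant function $s$. This proves the second condition.

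By (A1), two classes satisfying \eqref{eq:two} differ by the pushforward of some $\gamma\in A(H)$. Intersecting with $H$ gives $c_1(L)\cap\gamma=0$. Hence $\gamma=0$ by Lemmas \ref{lem:chart}(2) and \ref{lem:inv}(2).
\end{proof}

\section{The localization formula with a cosection}\label{sec:loc}

We now add an equivariant perfect obstruction theory $E\to\LL_X$ and an equivariant cosection $\sigma:Ob_X=h^1(E^\vee)\to\sO_X$. The complex $E|_F$ is the direct sum of its weight zero part $E_F=E|_F^\fix$ and its moving part $E|_F^\mv$. The virtual normal bundle is $N^\vir=(E|_F^\mv)^\vee$.

\begin{lemm}\label{lem:pot}
The composite $E|_F\to\LL_X|_F\to\LL_F$ is zero on $E|_F^\mv$. Its restriction to $E_F$ is a perfect obstruction theory on $F$.
\end{lemm}

\begin{proof}
The first claim holds because $\LL_F$ has weight zero. A morphism to the cotangent complex is an obstruction theory if and only if its cone has cohomology only in degrees $\le-2$. The cone of $E_F\to\LL_X|_F^\fix$ has this property, as a summand of the pullback of the cone of $E\to\LL_X$. So does the cone $\LL_{F/X}^\fix$ of $\LL_X|_F^\fix\to\LL_F$, because $h^0(\LL_{F/X})=0$ and $h^{-1}(\LL_{F/X})=I/I^2$ has no fixed part. Hence so does the cone of the composite. Finally, $E_F$ is perfect of amplitude $[-1,0]$, being a summand of $E|_F$.
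\end{proof}

Let $\sigma_F$ be the restriction of $\sigma|_F$ to the summand $Ob_F$ of $Ob_X|_F$. Let $X(\sigma)$ and $F(\sigma)$ be the closed substacks defined by the images of $\sigma$ and $\sigma_F$. By equivariance, $\sigma|_F$ vanishes on the moving part of $Ob_X|_F$. Therefore $F(\sigma)=X(\sigma)|_F$.

We recall the definition of $[X]^\vir_\loc$. The cosection is a function on $\fE=h^1/h^0(E^\vee)$, and it vanishes on the support of $\fC_X$ by \cite[Proposition 4.3]{KL}. Let $\fE(\sigma)$ be its zero locus. Chow groups ignore nilpotents, so we define $\fE(\sigma)$ by a power of $\sigma$ high enough that $\fC_X\subset\fE(\sigma)$.

Let $\rho:\tilde X\to X$ be the blow-up of $X(\sigma)$, with exceptional divisor $D$. Let $\fK$ be the kernel of the surjection $\rho^*\fE\to\sO(-D)$ induced by $\sigma$. It is a vector bundle stack. The projective morphism $\rho:\fK\to\fE(\sigma)$ is an isomorphism over $X-X(\sigma)$, up to nilpotents. By (A1), every class in $A(\fE(\sigma))$ has the form $\rho_*a+b$, with $a\in A(\fK)$ and $b\in A(\fE|_{X(\sigma)})$. The localized Gysin map of \cite[\S\S2--3]{KL} (see also \cite[\S5]{KP1}) is given by
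\begin{equation}\label{eq:gysin}
0^!_{\fE,\loc}(\rho_*a+b)=-\rho_*(D\cdot0^!_\fK a)+0^!_{\fE|_{X(\sigma)}}b\ \in\ A(X(\sigma)),
\end{equation}
where each $0^!$ on the right is the inverse of flat pullback. Then $[X]^\vir_\loc=0^!_{\fE,\loc}[\fC_X]$. The class $[F]^\vir_\loc$ is defined in the same way from $\fE_F=h^1/h^0(E_F^\vee)$ and $\sigma_F$. We use the same power of the cosection to define $\fE_F(\sigma)$.

\begin{defi}
Suppose $N^\vir\cong[N_0\to N_1]$ for equivariant vector bundles $N_0,N_1$ on $F$, whose ranks may depend on the component. The weight zero part of this complex is acyclic, and we discard it. Put $e(N^\vir)=e(N_0)/e(N_1)$. It is invertible by Lemma \ref{lem:inv}(1).
\end{defi}

\begin{theo}[Chang--Kiem--Li]\label{thm:main}
Let $X$ be a Deligne--Mumford stack with an action of $T=\CC^*$, an equivariant perfect obstruction theory, and an equivariant cosection $\sigma$. Suppose that $N^\vir$ has a global resolution $[N_0\to N_1]$ on the fixed locus $F$. Then
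$$[X]^\vir_\loc=\imath_*\frac{[F]^\vir_\loc}{e(N^\vir)}\quad\text{in }\ A^T_*(X(\sigma))\otimes_{\QQ[t]}\QQ[t,t^{-1}].$$
\end{theo}

\begin{rema}
Pushing forward to $X$ gives the formula as stated in \cite[Theorem 3.4]{CKL}. As there, we assume neither an embedding of $X$ in a smooth stack nor a global resolution of $E$. The case $\sigma=0$ is the formula of \cite{GP} without these assumptions. The wall crossing formula of \cite[\S4]{CKL} is an application of the theorem to a master space, so it too becomes independent of the virtual pullback formulas of \cite[\S2]{CKL}.
\end{rema}

The decomposition of $E|_F$ gives $\fE|_F=\fE_F\times_F[N_1/N_0]$. Let $r$ be the projection to $\fE_F$. On $\fE|_F$ we have $\sigma=\sigma_F\circ r$, and hence
\begin{equation}\label{eq:split}
\fE(\sigma)|_F=\fE_F(\sigma)\times_F[N_1/N_0].
\end{equation}
The map $j$ is the restriction of the map of intrinsic normal sheaves induced by $\LL_X|_F\to\LL_F$ \cite[\S2]{Man}. So Lemma \ref{lem:pot}, with the functoriality of $h^1/h^0$ on $[F/T]$, shows that
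\begin{equation}\label{eq:j}
\fC_F\xrightarrow{\ j\ }\fC_X|_F\subset\fE_F\times_F[N_1/N_0]\quad\text{is isomorphic to}\quad c\mapsto(c,0).
\end{equation}

We need two lemmas. The first is the localization formula for the cones themselves.

\begin{lemm}\label{lem:cone}
In $A(\fE(\sigma))$ we have
$$[\fC_X]=\imath_*r^*\frac{[\fC_F]}{e(N^\vir)}.$$
\end{lemm}

\begin{proof}
Let $P=B_0|_F$. It contains $\fC_F$ as an open substack, and $\pi$ maps it projectively to \eqref{eq:split}. Pulling back the $N_0$-torsor $N_1\to[N_1/N_0]$ gives Cartesian squares
$$\begin{CD}
\fC_F\times_FN_0 @>>> P' @>{\pi'}>> \fE_F(\sigma)\times_FN_1\\
@VV{q}V @VV{q}V @VV{q}V\\
\fC_F @>>> P @>{\pi}>> \fE_F(\sigma)\times_F[N_1/N_0],
\end{CD}$$
where the torsor over $\fC_F$ is trivialized by \eqref{eq:j}. Its zero section gives a map $\epsilon:\fC_F\to P'$, and $\pi'\epsilon$ is the closed embedding $c\mapsto(c,0)$. Since $\pi'$ is representable and separated, $\epsilon$ is a closed embedding too. Its image lies over $\fC_F$, and so does not meet the preimage of $H$.

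By (A2), there is a unique $\beta\in A(P)$ with
$$q^*\beta=\epsilon_*\frac{[\fC_F]}{e(N_0)}.$$
Over $\fC_F$, the right side is $q^*[\fC_F]$ by the formula in (A2). Thus $\beta|_{\fC_F}=[\fC_F]$. Also $q^*(H\cdot\beta)=H\cdot q^*\beta=0$, because the image of $\epsilon$ misses $H$. Thus $H\cdot\beta=0$. So $\imath_*\beta\in A(B_0)$ satisfies \eqref{eq:two}, and Proposition \ref{prop:key} gives
$$[\fC_X]=\pi_*[B_0]=\pi_*\imath_*\beta=\imath_*\pi_*\beta.$$

Finally, $rq$ is the projection of the vector bundle $\fE_F(\sigma)\times_FN_1$, and $\pi'\epsilon$ factors through its zero section. By (A2) again,
$$q^*\pi_*\beta=\pi'_*\epsilon_*\frac{[\fC_F]}{e(N_0)}=q^*r^*\Bigl(\frac{e(N_1)}{e(N_0)}\cap[\fC_F]\Bigr).$$
Cancelling $q^*$ proves the lemma.
\end{proof}

\begin{lemm}\label{lem:gysin}
On $A(\fE_F(\sigma))$ we have $0^!_{\fE,\loc}\circ\imath_*r^*=\imath_*\circ0^!_{\fE_F,\loc}$.
\end{lemm}

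\begin{proof}
Since $F(\sigma)=X(\sigma)|_F$, the blow-up $\tilde F$ of $F$ along $F(\sigma)$ is a closed substack of $\tilde X$, with exceptional divisor $D|_{\tilde F}$. If $\fK_F$ is the kernel defined by $\sigma_F$, then $\fK|_{\tilde F}=\fK_F\times_F[N_1/N_0]$. Write a class in $A(\fE_F(\sigma))$ as $\rho_*a+b$, with $a\in A(\fK_F)$ and $b\in A(\fE_F|_{F(\sigma)})$. Its image under $\imath_*r^*$ is $\rho_*(\imath_*r^*a)+\imath_*r^*b$. The ordinary Gysin maps invert flat pullback, so they satisfy $0^!\imath_*r^*=\imath_*0^!$. Intersection with $D$ commutes with $\imath_*$ by (A3). The claim now follows from \eqref{eq:gysin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:gysin}, $0^!_{\fE_F,\loc}$ commutes with Chern classes of vector bundles on $F$. Lemmas \ref{lem:cone} and \ref{lem:gysin} therefore give
$$[X]^\vir_\loc=0^!_{\fE,\loc}\,\imath_*r^*\frac{[\fC_F]}{e(N^\vir)}
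=\imath_*\,0^!_{\fE_F,\loc}\frac{[\fC_F]}{e(N^\vir)}
=\imath_*\frac{[F]^\vir_\loc}{e(N^\vir)}.\qedhere$$
\end{proof}

\begin{exam}
Let $T$ act on $X=\bbA^1$ with tangent weight one. Then $M_X$ is the quotient of the $(x,s)$-plane by the action $(x,s)\mapsto(x+sv,s)$ of $v\in\mathbb{G}_a$, and $B$ is the quotient of the blow-up of the origin. Before taking the quotient, $B_0$ is the union of the exceptional line $\PP^1$ and the proper transform $H$ of the $x$-axis. They meet at $\infty\in\PP^1$, and $\fC_F=[(\PP^1-\{\infty\})/\mathbb{G}_a]$ is a point. In the localized Chow group of $\PP^1\cup H$,
$$[\PP^1]=\frac{[0]}{t}-\frac{[\infty]}{t}\quad\text{and}\quad[H]=\frac{[\infty]}{t}.$$
The terms at infinity cancel. The sum $[0]/t$ is the class $\epsilon_*([\fC_F]/e(N_0))$ used in the proof of Lemma \ref{lem:cone}.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AKLPR} D. Aranha, A. A. Khan, A. Latyntsev, H. Park and C. Ravi. \emph{Virtual localization revisited.} arXiv:2207.01652.

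\bibitem{BF} K. Behrend and B. Fantechi. \emph{The intrinsic normal cone.} Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{CKL} H.-L. Chang, Y.-H. Kiem and J. Li. \emph{Torus localization and wall crossing for cosection localized virtual cycles.} Adv. Math. \textbf{308} (2017), 964--986. Numbering follows the February 2015 preprint, arXiv:1502.00078.

\bibitem{DMS} A. Dubouloz, A. Mayeux and J. P. dos Santos. \emph{A survey on algebraic dilatations.} arXiv:2306.17003.

\bibitem{EG} D. Edidin and W. Graham. \emph{Localization in equivariant intersection theory and the Bott residue formula.} Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem{Fu} W. Fulton. \emph{Intersection theory.} Second edition, Springer, 1998.

\bibitem{GP} T. Graber and R. Pandharipande. \emph{Localization of virtual classes.} Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{Ki} Y.-H. Kiem. \emph{Localizing virtual fundamental cycles for semi-perfect obstruction theories.} arXiv:1611.02342.

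\bibitem{KL} Y.-H. Kiem and J. Li. \emph{Localizing virtual cycles by cosections.} J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem{KP1} Y.-H. Kiem and H. Park. \emph{Virtual intersection theories.} arXiv:1908.03340.

\bibitem{KP2} Y.-H. Kiem and H. Park. \emph{Cosection localization via shifted symplectic geometry.} arXiv:2504.19542.

\bibitem{KS} Y.-H. Kiem and M. Savvas. \emph{Localizing virtual structure sheaves for almost perfect obstruction theories.} arXiv:2007.06820.

\bibitem{KKP} B. Kim, A. Kresch and T. Pantev. \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee.} J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{Kr} A. Kresch. \emph{Cycle groups for Artin stacks.} Invent. Math. \textbf{138} (1999), 495--536.

\bibitem{LT} J. Li and G. Tian. \emph{Virtual moduli cycles and Gromov--Witten invariants of algebraic varieties.} J. Amer. Math. Soc. \textbf{11} (1998), 119--174.

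\bibitem{Man} C. Manolache. \emph{Virtual pull-backs.} J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem{Qu} F. Qu. \emph{Virtual pullbacks in $K$-theory.} arXiv:1608.02524.

\end{thebibliography}

\end{document}
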